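# Order–disorder line of flux lattices with short-ranged pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field at which point disorder destroys the Bragg glass is usually estimated from a Lindemann criterion and scaling arguments. We derive exact results for a layered superconductor in the limit where the range of the pinning potential is much smaller than the vortex spacing. The boundary is then governed by a single freezing temperature $T_g$. Above $T_g$ the melting line is not shifted. Below $T_g$ the elastic energy per pancake vortex equals $T_g$ for any elastic moduli, and for arbitrary interactions the free energy obeys two-sided bounds in terms of the pure system at $T_g$. We obtain the disorder threshold for a field-driven transition and the slope of the boundary just below $T_g$, which shows inverse melting. In two limiting models we obtain the whole line without a Lindemann criterion.

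---

Thirty years of work have settled the outline of the phase diagram of a type II superconductor with point defects, but not the position of its main boundary. Giamarchi and Le Doussal proposed that weak disorder leaves a dislocation-free Bragg glass [1], which is destroyed either by heating or by raising the field [2]. To locate the boundary they imposed the Lindemann criterion $B(a)=c_L^2a^2$, where $B(a)$ is the mean squared relative displacement of neighbouring vortices at spacing $a$. A variational form of $B$ gave

$$
H_M(T=0)\propto c_L^4\,(\epsilon_0/U_p)^{4/3}H_{c2}^{2/3}H_{\rm cross}^{1/3}. \tag{1}
$$

Here $\epsilon_0$ is the vortex line energy, $U_p$ the pinning energy per unit length, and $H_{\rm cross}\sim\Phi_0/\gamma^2d^2$ for anisotropy $\gamma$ and layer spacing $d$. They expected disorder to depress the melting line and to make the transition continuous at high field. They left open how thermal fluctuations screen the disorder in the solid.

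The estimate has since been refined in many ways [3–5]. Ertaş and Nelson [3] predicted that thermal smoothing of the disorder makes the boundary non-monotonic. Koshelev and Vinokur [6] showed that in strongly layered materials each pancake chooses among many wells, and derived scaling forms that replace (1) in this regime. Wagner et al. [7] identified the gap between the best wells as a depinning temperature. The Lindemann criterion has been avoided in lowest-Landau-level theory [8], in a variational defect model [9], and in numerical work [10]. Experiments on BSCCO find that the transition stays first order at low temperature, where the lattice melts on cooling [11,12]. The analytical treatments rely on scaling arguments or on approximate theories of the two phases. To our knowledge none fixes the position or the slope of the boundary exactly.

In this paper we do so in the limit of short-ranged pinning. We first prove bounds that hold for any vortex interaction, with dislocations allowed. We then derive exact results for the elastic lattice and apply them to the criterion of Ref. [2]. Finally we drop that criterion and compare the free energies of the two phases directly.

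Consider $N$ pancakes in a stack of layers. As in Ref. [2], the pinning energy of a pancake is Gaussian, with standard deviation $U=U_pd$ and range $\xi$. We take it to be constant on squares of area $\xi^2$ and independent between squares. We group $M=b^2/\xi^2$ squares into a cell, with $b$ so small that a cell holds at most one pancake and the interaction does not vary across it. A configuration is a set $\eta$ of $N$ occupied cells. Its interaction energy $\mathcal H(\eta)$ is arbitrary, and

$$
Z=\sum_\eta e^{-\mathcal H(\eta)/T}\prod_{c\in\eta}W_c,\qquad W_c=\sum_{k=1}^M e^{-V_{ck}/T}. \tag{2}
$$

Each $W_c$ is the partition function of a random energy model. Our limit is $M\to\infty$ at fixed

$$
T_g=\frac{U_pd}{\sqrt{2\ln M}} . \tag{3}
$$

To leading order, $\ln M$ may be replaced by $\ln(a^2/\xi^2)$.

We use the following known result [13]. After division by a non-random factor, $W_c$ tends to 1 if $T>T_g$. If $T<T_g$ it tends in law to a positive stable variable $S$ of index $\alpha=T/T_g$:

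$$
\overline{e^{-tS}}=e^{-t^\alpha},\qquad \overline{S^m}=\frac{\Gamma(1-m/\alpha)}{\Gamma(1-m)}\quad(m<\alpha). \tag{4}
$$

The overbar denotes the disorder average. Routine tail bounds give convergence of the logarithms in mean as well. Changing one weight changes $\ln Z$ by at most $|\delta\ln W_c|$, so the free energy per pancake converges uniformly in the sample size. The non-random factor only shifts the chemical potential, and we drop it.

Let $f$ be the mean free energy per pancake, and let $f_0$ and $Z_0$ refer to the pure system with the same couplings. It follows at once that

$$
f(T)=f_0(T)\qquad (T>T_g). \tag{5}
$$

The pure melting line $H_m(T)$ is therefore unshifted all the way down to $T_g$.

Below $T_g$, let $e^{Ns_{\max}}$ be the number of allowed configurations, so that $s_{\max}\sim\ln(a^2/b^2)$. Then for every $\mathcal H$ and every $T<T_g$,

$$
-T_g\,[\,2+\ln(1+s_{\max})\,]\;\le\; f(T)-f_0(T_g)\;\le\;-T_g\ln\Gamma(1+\alpha)\;<\;0.13\,T_g . \tag{6}
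$$

Up to these errors, the pinned system has the free energy of the pure system at $T_g$, however cold it is.

The lower bound follows from a fractional moment [14]. Take $T'>T_g$ and $m=T/T'$. Use $\overline{\ln Z}\le m^{-1}\ln\overline{Z^m}$ and $(\sum x)^m\le\sum x^m$. By (4), $\overline{S^m}\le\Gamma(1-T_g/T')\le T'/(T'-T_g)$, so

$$
f(T)\ge f_0(T')-T'\ln\frac{T'}{T'-T_g}. \tag{7}
$$

The pure entropy per pancake is at most $s_{\max}$. Choosing $T'=T_g(1+1/s_{\max})$ gives the left side of (6).

For the upper bound we extend an argument of Hazan and Jaakkola [15], who treated ground states with Gumbel noise. From $\ln(1+x)=\int_0^\infty dt\,t^{-1}e^{-t}(1-e^{-tx})$ and (4),

$$
\overline{\ln(1+yS)}=\frac1\alpha\int_0^\infty dv\;e^{-v^{1/\alpha}}\;\frac{1-e^{-vy^\alpha}}{v}. \tag{8}
$$

Put $\nu=\Gamma(1+\alpha)$. The functions $e^{-v^{1/\alpha}}$ and $e^{-v/\nu}$ have the same integral and cross once, the first being larger at small $v$. The last factor in (8) decreases with $v$. Replacing the first function by the second thus lowers the integral, and $\overline{\ln(1+yS)}\ge\alpha^{-1}\ln(1+\nu y^\alpha)$.

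Now write $Z=Z'+S_cZ''$, according to whether cell $c$ is empty or occupied. Average over $S_c$, and then over the other cells using the convexity of $\ln(e^x+e^y)$. This gives

$$
e^{\alpha\overline{\ln Z}}\ge e^{\alpha\overline{\ln Z'}}+\nu\,e^{\alpha\overline{\ln Z''}}. \tag{9}
$$

Iterating over all cells yields $e^{\alpha\overline{\ln Z}}\ge\nu^NZ_0(T_g)$, which is the right side of (6).

Sharper results hold for the elastic lattice. Let $\mathcal H=\frac12u\cdot Au$, where the $u_i$ are two-component displacements and the boundary is held fixed. The positive matrix $A$ is arbitrary, so nonlocal moduli are included. We write $G=A^{-1}$.

As in Ref. [2] we work in the random manifold regime, where different pancakes see independent potentials. For $b\to0$ the wells seen by pancake $i$ then form a random measure $\mu_i$, and $Z=\int e^{-\mathcal H/T}\prod_i d\mu_i(u_i)$. By (4), for any $g\ge0$,

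$$
\int g\,d\mu\overset{\rm law}{=}S\Big(\int g^\alpha d^2u\Big)^{1/\alpha},\qquad
T\,\overline{\ln\!\int\! g\,d\mu}=T_g\ln\!\int\! g^\alpha d^2u+\gamma_E(T_g-T), \tag{10}
$$

where $\gamma_E$ is Euler's constant. Whenever (10) is used we omit its last term, which is a constant per pancake.

The first result is an equipartition law. By (10), dilating the plane only multiplies $\mu$ by a constant, in law. Hence $Z(tA)$ has the same law as $t^{-N/\alpha}Z(A)$, and $f(tA)=f(A)+T_g\ln t$. Differentiating at $t=1$ and including (5), we get

$$
\frac1N\overline{\langle\mathcal H\rangle}=\max(T,T_g). \tag{11}
$$

For a single particle in a parabolic well this is Kida's law [16]. Here it holds for any number of coupled particles and any elastic matrix.

The second result brackets the free energy. For all $T<T_g$,

$$
f_0(T_g)-(T_g-T)\,I\;\le\; f(T)\;\le\; f_0(T_g),\qquad
I=\frac1{2N}\Big[\sum_i\ln\det G_{ii}-\ln\det G\Big]. \tag{12}
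$$

The number $I\ge0$ is the entropy per pancake that the pure lattice loses through correlations. It vanishes for an Einstein crystal and is about $0.30$ for nearest-neighbour springs on a cubic lattice.

The upper bound is proved like (9). One averages over $\mu_1$ using (10), moves the remaining average inside by the convexity of $\phi\mapsto\ln\int e^{\alpha\phi}$, and iterates.

For the lower bound, start from the pure lattice at temperature $T$ and replace $d^2u_i$ by $d\mu_i$ one pancake at a time. Just before step $i$, let $\Psi(x)$ be the free energy with $u_i$ held at $x$. For an auxiliary temperature $\tau$ let $p_\tau\propto e^{-\Psi/\tau}$. By (10), the step lowers the mean free energy by the average of

$$
T_g\ln\!\int e^{-\Psi/T_g}-T\ln\!\int e^{-\Psi/T}=\int_T^{T_g}d\tau\;\sigma[p_\tau],\qquad \sigma[p]=-\int p\ln p . \tag{13}
$$

We now use statistical tilt symmetry [17]. Shifting every other $u_j$ by $G_{ji}G_{ii}^{-1}x$ shows that $\Psi(x)$ is $\frac12x\cdot G_{ii}^{-1}x$ plus a stationary random function of $x$. A force $F$ acting on $x$ can therefore be absorbed in a translation:

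$$
\overline{\tau\ln\!\int e^{-(\Psi-F\cdot x)/\tau}}=\tfrac12F\cdot G_{ii}F+{\rm const}.
$$

Two derivatives in $F$ show that the mean covariance of $p_\tau$ is $\tau G_{ii}$. A Gaussian maximizes the entropy at given covariance, and $\ln\det$ is concave, so

$$
\overline{\sigma[p_\tau]}\le\ln\big(2\pi e\tau\sqrt{\det G_{ii}}\big).
$$

Averaged over $i$, the right side is the pure entropy per pancake at temperature $\tau$, plus $I$. Integrating over $\tau$ gives (12).

The third result is that the lower bound is attained to first order. For an infinite translation-invariant lattice with finite $G_{ii}$,

$$
f(T)=f_0(T_g)-(T_g-T)\,I+o(T_g-T). \tag{14}
$$

To prove this, cut the sample into cubes $\Lambda$ and order them. Write the normalized pure Gaussian weight as a product of densities $P_\Lambda$, each conditioned on the earlier cubes. Jensen's inequality, applied to one cube after another, gives

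$$
\overline{\ln(Z/Z_0)}\ge\sum_\Lambda\overline{\ln\int P_\Lambda\prod_{i\in\Lambda}d\mu_i}.
$$

The values of the earlier displacements only move the centre of $P_\Lambda$, which does not affect the average.

Apply (13) inside one cube. Since $\sigma[p_\tau]$ increases with $\tau$, each step gains at least $(T_g-T)\overline{\sigma[p_T]}$. As $T\to T_g$, $\mu$ tends to the uniform measure and $p_T$ tends to the one-site marginal of $P_\Lambda$. Being a mixture of Gaussians of fixed width, $p_T$ is bounded by a constant $K$. Fatou's lemma applied to $-p\ln(p/K)\ge0$ then shows that $\liminf\overline{\sigma[p_T]}$ is at least the entropy of that marginal.

This estimate is uniform in the sample size, because the covariance of $P_\Lambda$ lies between that of a cube with frozen surroundings and that of the infinite lattice. For large cubes the corresponding one-site covariances approach each other at all but a vanishing fraction of the sites. Together with (12), this proves (14).

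We can now return to the Lindemann criterion. Take constant moduli as in Ref. [2], represented by in-plane springs $\kappa_\perp$ and interlayer springs $\kappa_z$. Their ratio $h=\kappa_\perp/\kappa_z$ is proportional to $H/H_{\rm cross}$. Split the elastic energy per pancake into $E_\perp+E_z$, where $E_\perp=\kappa_\perp\partial f/\partial\kappa_\perp$. For $c_{11}=c_{66}=\epsilon_0/4a^2$ one has $E_\perp=\frac{\sqrt3}{2}c_{66}d\,B(a)$, and the criterion becomes

$$
E_\perp=T_m^{2D}\equiv\tfrac{\sqrt3}{8}\,c_L^2\,\epsilon_0d . \tag{15}
$$

This is the temperature at which the same criterion melts one pure layer. For $c_{11}\ne c_{66}$ we use $E_\perp=T_m^{2D}$ as the criterion.

Below $T_g$, Eq. (11) gives $E_\perp+E_z=T_g$. Each of the two terms vanishes with its spring constant. Indeed, $f$ is increasing and concave in each $\kappa$, so the corresponding energy is at most $2[f(\kappa)-f(\kappa/2)]$. This tends to zero provided $f$ stays bounded below as $\kappa\to0$. To check that it does, keep only the remaining springs along one lattice direction, which lowers $f$ and leaves independent chains. Rounding positions to cell centres and applying (7) with $T'=2T_g$ bounds the free energy of a chain from below.

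Thus $E_\perp$ runs from 0 at low field to $T_g$ at high field, and never exceeds $T_g$. At every $T<T_g$, the criterion therefore gives a field-driven transition if

$$
T_g>T_m^{2D}, \tag{16}
$$

and none if the inequality is reversed. This is the exact form of a threshold estimated in Ref. [6].

The dilation argument also shows that $E_\perp/T_g$ depends only on $h$ and $\alpha$. Consequently $H_M/H_{\rm cross}$ is a function of $T_g/T_m^{2D}$ and $T/T_g$ alone. The power of $H_{c2}$ in (1) is absent, and $\xi$ enters only through the logarithm in (3).

The thermal screening left open in Ref. [2] follows from (14). Differentiating,

$$
E_\perp(T)=E^0_\perp(T_g)-(T_g-T)\,\frac{\partial I}{\partial\ln h}+o(T_g-T), \tag{17}
$$

where $E_\perp^0$ is the pure value. Strictly, (14) proves (17) after averaging over any fixed interval of $\ln h$.

In the regime $H\ll H_{\rm cross}$ considered in Ref. [2], $G_{ii}\propto h^{-1/2}$ and $E^0_\perp\propto Th^{1/2}$. Hence $\partial I/\partial\ln h\to-\frac12$, and the boundary has a cusp at $T_g$:

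$$
\frac{d\ln H_M}{dT}=-\frac2{T_g}\quad\text{just above }T_g,\qquad
\frac{d\ln H_M}{dT}=+\frac1{T_m^{2D}}\quad\text{just below }T_g. \tag{18}
$$

Below $T_g$ the lattice is destroyed by cooling. The coefficient contains no unknown constant and does not depend on the wandering exponent of a vortex line.

When magnetic coupling dominates, each pancake sits in a cage of stiffness $k_M$ [6]. Setting $h=\kappa_\perp/k_M$, one has $I=O(h^2)$. The bounds (12) and the concavity of $f$ then give $B(a)=(4T_g/k_M)[1+O(h)]$ for all $T<T_g$. The boundary is flat to this accuracy, and lies at $H_m(T_g)$.

A Lindemann criterion says nothing about the order of the transition, so we now do without it. Since $\mathcal H$ is arbitrary in (6), we may restrict the configurations to the solid or to the liquid. Wherever the two pinned phases have equal free energy below $T_g$,

$$
|f_0^{\rm sol}(T_g)-f_0^{\rm liq}(T_g)|\le T_g\,[\,2.2+\ln(1+s_{\max})\,]. \tag{19}
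$$

The left side vanishes at $H_m(T_g)$. If the entropy of melting per pancake, $\Delta s$, is large compared with the bracket, the whole boundary below $T_g$ is therefore confined near this field.

A three-dimensional example with short-range forces is a cubic array with bond energy $\min(\frac12\kappa|u_i-u_j|^2-J,\,0)$. Each $u_i$ ranges over the $q$ cells of a unit cell, distances are taken modulo the lattice, and $\kappa b^2=T_g$. Bonds can break, so dislocations are allowed.

To estimate $Z_0(T_g)$, expand in the set of intact bonds. A connected cluster of $n$ sites has at most $3(n-1)$ bonds. Summing along a spanning tree shows that it contributes at most $qC^ne^{3J(n-1)/T_g}$, with $C$ a constant. Comparing with the perfect lattice and with the fully broken state gives $f_0(T_g)=-\max(3J,T_g\ln q)+O(T_g)$. By (6),

$$
f(T)=-\max(3J,\;T_g\ln q)+O(T_g\ln\ln q)\qquad(T<T_g). \tag{20}
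$$

Now $f$ is concave in $J$, and $-\partial f/\partial J$ counts intact bonds. For large $q$ their fraction thus passes from nearly 0 to nearly 1 at $3J=T_g\ln q$, within a relative window of order $\ln\ln q/\ln q$. This holds at every temperature below $T_g$, including $T=0$.

The second example is the mean-field limit of magnetic coupling [18], with in-plane correlations neglected. Each of the $L$ pancakes of a stack stays in its unit cell, and

$$
\mathcal H=-\frac1{2L}\sum_{i,j}\sum_Kw_K\cos K\!\cdot\!(u_i-u_j),
$$

with finitely many $w_K>0$. Decouple the interaction with complex fields $\phi_K$. For $L\to\infty$ the saddle point is exact, and the law of large numbers together with (10) gives

$$
f=\min_\phi\Big\{\sum_K\frac{|\phi_K|^2}{2w_K}-T_g\ln\!\int\! d^2u\;\exp\Big[\frac1{T_g}\sum_K{\rm Re}\,\phi_K^*e^{iK\cdot u}\Big]\Big\}. \tag{21}
$$

This is exactly $f_0(T_g)$, an identity familiar from discrete choice models [19]. For the first reciprocal shell of a triangular lattice, the cubic invariant makes the pure transition first order. The disorder-driven transition is then first order down to $T=0$. It lies exactly at $H_m(T_g)$, with the same jump in the order parameter and no latent heat. A similar flattening is known for single-vortex unbinding in the two-dimensional random XY model [20].

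Real vortex matter has a small entropy of melting and a strongly correlated liquid, and these correlations tilt the line. To find the slope, switch on the weights in (2) one cell at a time. If the cell has thermal occupation $p$ before the step, $\ln Z$ changes by $\ln(1-p+pS)$. Differentiating (8) at $\alpha=1$ gives

$$
\overline{\ln(1-p+pS)}=(1-\alpha)\,p\,(\gamma_E-\ln p)+O\big((1-\alpha)^2\big), \tag{22}
$$

uniformly in $p$.

Here we make one assumption. As $T\to T_g$, the local densities of each weakly pinned phase should tend to those of the pure phase, up to a slowly varying translation in the solid. Summing (22) then gives, to first order,

$$
f=f_0(T)-(T_g-T)(\gamma_E+s_1),\qquad s_1=-\frac1N\sum_cp_c\ln p_c ,
$$

where $s_1$ is the one-body entropy of the pure phase. For the elastic lattice this reproduces (14), which was proved without the assumption.

Let $T_m(H)$ be the pure melting temperature. Equating the free energies of the solid and the liquid gives $\Delta s\,[T-T_m(H)]+(T_g-T)\Delta s_1=0$. Therefore

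$$
\frac{(dH_M/dT)_{T_g^-}}{(dH_m/dT)_{T_g^+}}=1-\frac{\Delta s_1}{\Delta s},\qquad
\Delta s_1=\frac1N\sum_{\rm layers}\int d^2r\;\rho\ln\frac{\rho}{\bar\rho}, \tag{23}
$$

where $\rho$ is the density profile of the pure solid at melting and $\bar\rho$ is its mean.

Inverse melting thus occurs just below $T_g$ precisely when $\Delta s_1>\Delta s$. For Gaussian peaks with $2\langle u^2\rangle=c_L^2a^2$, one finds $\Delta s_1=\ln[\sqrt3/(\pi ec_L^2)]$. This is 2.6 for $c_L=0.12$ and 1.6 for $c_L=0.2$, so the condition holds whenever the entropy of melting is below about one per pancake. The reason is that deep wells reward a phase for the area each pancake can explore, and not for its full thermodynamic entropy.

These results have the structure observed in BSCCO. There a line of nearly constant temperature crosses the first-order line close to its maximum, and the magnetization steps on the two sides are comparable [12]. In our limit that line is $T=T_g$, and it crosses the first-order line at $H_m(T_g)$. Two relations could be tested. If $H_m\propto T^{-2}$ and $U_p^2$ is proportional to the defect concentration, the crossing field should fall as the inverse of that concentration. Equation (23) relates the two slopes to the latent heat and the Debye–Waller factor with no adjustable parameter. It applies at fixed couplings, so the temperature dependence of $\epsilon_0$ must first be divided out. We have not attempted a fit.

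Several limitations should be stated. The limit is approached only logarithmically, and $\ln(a^2/\xi^2)$ is at most about 10 in practice. At finite $\xi$ the singularity at $T_g$ is rounded over a relative range of order $(\ln M)^{-1/2}$. The limit describes the pinning of individual pancakes, as in BSCCO [6], and not the weak collective pinning of continuous lines. For $H\ll H_{\rm cross}$ we have no closed form for $H_M(0)$, and the scaling estimate of Ref. [6] remains the best available. Finally, we locate the boundary but do not prove that the low-field phase is free of large dislocation loops, which still rests on the arguments of Refs. [1,21].

In conclusion, short-ranged pinning leaves the melting line unchanged down to $T_g$, and below $T_g$ it fixes the elastic energy at its value at that temperature. Within the criterion of Ref. [2], this yields an exact threshold for the field-driven transition and an exact slope where the line leaves the pure melting curve. Without that criterion, the boundary is flat at $H_m(T_g)$ when the coupling is of mean-field type or the entropy of melting is large. In general its initial slope is given, under the assumption stated above, by two properties of the pure system, $\Delta s$ and $\Delta s_1$.
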